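\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\Vn}{V^\natural}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SLZ}{\SL_2(\Z)}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Generalized Thompson Moonshine from the Monster}
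\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We use the Moonshine module of the Monster to construct a graded supermodule for the Thompson group, together with a twisted sector for every group element. Their trace functions are weakly holomorphic modular forms of weight $\frac12$ which transform as in generalized Moonshine. A single formula recovers from them the McKay--Thompson series of Harvey and Rayhaun for all elements of order not divisible by $9$. The twisted sectors have poles of order at most $\frac1{12}$, and we show that this bound cannot be improved without a non-split extension of $G_2(3)$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Monstrous Moonshine \cite{CN} attaches a Hauptmodul $T_w$ to each element $w$ of the Monster $\bbM$. The first argument for the existence of a module with these traces, due to Atkin, Fong and Smith, was a verification of congruences. An explanation came with the vertex operator algebra $\Vn$ of Frenkel, Lepowsky and Meurman \cite{FLM}, whose traces were identified by Borcherds \cite{Bor92}. The twisted modules of $\Vn$ also account for Norton's \emph{generalized Moonshine} \cite{Norton,DLM,Carnahan}, which attaches a function to every commuting pair in $\bbM$.

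Thompson Moonshine concerns the weight $\frac12$ form
\[f_3(\tau)=q^{-3}-248q+26\,752q^4-85\,995q^5+O(q^8)\]
of Borcherds and Zagier \cite{Bor95,Zagier}. Here $\tau$ lies in the upper half-plane $\HH$, $e(\alpha):=e^{2\pi i\alpha}$ and $q:=e(\tau)$. Harvey and Rayhaun \cite{HR} attached to each element $g$ of the Thompson group $Th$ a form $\calF_{[g]}$, which is a Rademacher sum plus a theta series. For the identity it is $2f_3+248\vartheta$, where $\vartheta(\tau):=\sum_{n\in\Z}q^{n^2}$. Griffin and Mertens \cite{GM} proved that these forms are the traces on a graded supermodule. Their proof again rests on congruences, and it provides neither a construction nor twisted sectors.

Since $S_3\times Th$ is a subgroup of $\bbM$, one hopes to obtain both from $\Vn$. The closest earlier work is the following. Bae, Harvey, Lee, Lee and Rayhaun \cite{BHLLR} studied a subalgebra $VT^\natural\subset\Vn$ with $Th$-symmetry, and noted that the module of \cite{GM} had no evident relation to $\Vn$. Duncan, Harvey and Rayhaun \cite{DHR} showed that Borcherds products relate the coefficients of square index of $\calF_{[g]}$ to the $3C$-twisted module of $\Vn$ when the order $|g|$ is prime to $3$. They single out the failure of this relation for other $g$ as the main puzzle of the subject.

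In this paper we build a Moonshine of weight $\frac12$ for $Th$ directly from $\Vn$. The following definition is modelled on \cite{Norton,GPRV}. The slash operator is defined in Section \ref{secForms}.

\begin{definition}\label{defGM}
A \emph{generalized Moonshine of weight $\frac12$} for $Th$ assigns to each $g\in Th$ a pair $W(g)=(W_0(g),W_1(g))$ of $\Q$-graded superspaces, with finite-dimensional pieces and degrees bounded below. They carry a projective action of the centralizer $C(g)$, which is linear for $g=1$. The pair $F_{g,h}(\tau)$ of graded supertraces of a lift of $h\in C(g)$ must be holomorphic on $\HH$ and satisfy the following.
\begin{enumerate}
\item Up to a non-zero factor, $F_{g,h}$ depends only on the conjugacy class of $(g,h)$.
\item For $\gamma=\sm abcd\in\SLZ$, the function $F_{g,h}|\gamma$ is a non-zero multiple of $F_{g^ah^c,g^bh^d}$. Moreover $F_{1,g}|\sm0{-1}10=F_{g,1}$.
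\item If $\langle g,h\rangle$ has exponent $n$, then $F_{g,h}$ is fixed by $\Gamma(n^2)$.
\end{enumerate}
\end{definition}

The group $Th$ fixes pointwise a subalgebra $U\subset\Vn$ with five irreducible modules $U_1,U_3,U_5,U_7,U_9$ (see Section \ref{secU}). The $g$-twisted module therefore decomposes as
\begin{equation}\label{decomp}
\Vn(g)=\bigoplus_r U_r\otimes X_r(g).
\end{equation}
We define
\begin{equation}\label{defW}
W^\natural_\eps(g):=\bigoplus_{r\in\{1,3,5,7,9\}}\ \bigoplus_{\substack{n\in\Z,\ 3\nmid n\\ n\equiv\eps\ (2),\ 2n\equiv r\ (11)}}X_r(g)\qquad(\eps=0,1).
\end{equation}
The summand indexed by $n$ is even if $n\equiv1\pmod3$ and odd otherwise. In it, a vector of conformal weight $\delta$ is given degree $\delta-\frac{31}{33}+\frac{n^2}{132}$.

The space $X_1(1)$ is the algebra $VT^\natural$. So $W^\natural(g)$ is the space of Heisenberg highest weight vectors in a $g$-twisted module for $VT^\natural\otimes V_{\sqrt{66}\Z}$, a vertex operator algebra on which $Th$ acts by automorphisms.

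For $F=(F_0,F_1)$ put $\breve F(\tau):=F_0(4\tau)+F_1(4\tau)$. We number the irreducible characters $\chi_j$ of $Th$ as in \cite{GM}, so that $\chi_2(1)=248$.

\begin{theorem}\label{thmA}
The spaces $W^\natural(g)$ form a generalized Moonshine of weight $\frac12$ for $Th$, with
\[\breve F_{1,1}=f_3\qquad\text{and}\qquad \breve F_{1,h}=q^{-3}-\chi_2(h)q+O(q^4).\]
For $g\ne1$, all degrees in $W^\natural(g)$ are at least $-\frac1{12}$. They are non-negative unless $|g|\in\{3,9,18,27\}$.
\end{theorem}

The next result identifies the traces. It covers $37$ of the $48$ classes of $Th$, including $21$ of order divisible by $3$.

\begin{theorem}\label{thmB}
Let $g\in Th$ with $9\nmid|g|$, and let $x$ be the $3$-part of $g$. Put $\kappa_x:=1$ for $x\in3A$, $\kappa_x:=-1$ for $x\in3C$, and $\kappa_x:=0$ otherwise. With $\calG_g:=\breve F_{1,g}+\frac12\chi_2(g)\vartheta$ we have
\[\calF_{[g]}(\tau)=\calG_g\left(\tau+\frac{\kappa_x}3\right)+\calG_g\left(\tau-\frac{\kappa_x}3\right).\]
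For $x\neq1$, the number $\kappa_x$ is the superdimension of the negatively graded part of $W^\natural(x)$.
\end{theorem}

In particular, the module of \cite{GM} has the same $3$-modular Brauer character as two copies of $W^\natural(1)$ plus the theta series $\chi_2\vartheta$. We also obtain an analogue of Norton's alternative ``Hauptmodul or constant''.

\begin{corollary}\label{cor}
Let $g,h\in Th$ commute and have orders prime to $3$. If $\langle g,h\rangle=\langle y\rangle$ is cyclic, then $F_{g,h}$ is a multiple of an $\SLZ$-translate of $F_{1,y}$, and $\breve F_{1,y}$ is a Rademacher sum plus a theta series. Otherwise the components of $F_{g,h}$ are linear combinations of unary theta series.
\end{corollary}

The poles in Theorem \ref{thmA} cannot be removed without changing the nature of the twisted sectors. Recall that $C(g)\cong\Z/3\Z\times G_2(3)$ for $g\in3A$.

\begin{theorem}\label{thmC}
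Let $W$ be any generalized Moonshine of weight $\frac12$ for $Th$ with $\breve F_{1,h}=kq^{-3}+O(1)$ for all $h$, where $3\nmid k$. Suppose that for $g\in3A$ the projective action of $G_2(3)$ on $W(g)$ lifts to a linear action. Then for some $x$ of order $3$, the space $W(x)$ is non-zero in a degree $\le-\frac1{12}$.
\end{theorem}

The hypothesis holds whenever the projective action is inherited from $\Vn(g)$, since the lowest weight space of that module is a line. It is consistent with this that the triple cover $3.G_2(3)$ occurs in penumbral Moonshine \cite{pen}.

We stress what is not proved here. The space $W^\natural(1)$ is not the module of \cite{GM} itself, as its graded pieces mix even and odd parts. Theorem \ref{thmB} says nothing about the eleven classes of order divisible by $9$. We also leave open whether the module of \cite{GM} has twisted sectors without poles. By Theorem \ref{thmC}, such sectors could not inherit their projective actions from $\Vn$.

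The proofs combine two ideas. Modularity comes from pairing the traces on the $X_r(g)$ with unary theta functions. These are the numerators of the characters of the $(3,11)$ Virasoro minimal model, and we claim no novelty for this device or for this choice of functions. The poles are controlled by comparing $g$ with $gz$, where $z\in S_3$ has order $3$. The same spaces $X_r(g)$ govern both $T_g(-1/\tau)$ and $T_{gz}(-1/\tau)$, with non-negative coefficients, so the genus zero property bounds their weights from below. No machine computation is needed beyond published tables.

Section \ref{secPrelim} collects the results that we quote. We prove modularity in Section \ref{secMod} and bound the poles in Section \ref{secPoles}, which completes the proof of Theorem \ref{thmA}. Theorems \ref{thmB} and \ref{thmC} are proved in Sections \ref{secId} and \ref{secSharp}.

\section{Preliminaries and Notation}\label{secPrelim}

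\subsection{Modular forms of weight $\frac12$}\label{secForms}
Let $S=\sm0{-1}10$, $T=\sm1101$, $\omega=e(\frac13)$ and $\bp=(0,1)^t$. Let $\theta=(\theta_0,\theta_1)^t$, where $\theta_\eps:=\sum_{n\equiv\eps\,(2)}q^{n^2/4}$. For $\gamma=\sm abcd\in\SLZ$ we have $\theta(\gamma\tau)=J(\gamma,\tau)\theta(\tau)$, where $J(\gamma,\tau)$ is $\sqrt{c\tau+d}$ times a unique constant matrix. In particular
\[J(T,\tau)=\sm100i,\qquad J(S,\tau)=\sqrt{-i\tau/2}\,\sm111{-1}.\]
We set $(F|\gamma)(\tau):=J(\gamma,\tau)^{-1}F(\gamma\tau)$. This is an action of $\SLZ$ in which $-1$ acts trivially. We write $\pp(F)$ for the sum of the terms of $F$ with negative exponent.

Let $\psi(\gamma)=e(-\alpha cd)$ be a character of $\Gamma_0(N)$. Then $F\mapsto\breve F$ identifies the forms satisfying $F|\gamma=\psi(\gamma)F$ on $\Gamma_0(N)$ with the Kohnen plus space on $\Gamma_0(4N)$ with character $e(-\alpha cd/4)$. Indeed, suppose that $F|T=F$. Modularity of $\breve F$ says that $G:=F|\gamma-\psi(\gamma)F$ satisfies $G_0+G_1=0$ whenever $4\mid b$, and hence whenever $d$ is odd. For arbitrary $\gamma$ this applies to $\gamma T^j$ for at least two classes $j$ modulo $4$. It gives $G_0+i^{-j}G_1=0$ for both, so $G=0$.

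By Serre and Stark \cite{SS}, the space $M_{\frac12}(4N,\chi)$ is spanned by the series $\sum_n\phi(n)q^{tn^2}$, where $\phi$ is an even primitive character of conductor $f$, $f^2t\mid N$, and $\chi=\phi\cdot\left(\frac t\cdot\right)$. If $\chi$ is trivial and $N$ is divisible neither by $2^7$ nor by the cube of an odd prime, these are just the $\vartheta(k^2\tau)$ with $k^2\mid N$.

\subsection{Monstrous Moonshine and twisted modules}
Conway and Norton attach to $w\in\bbM$ of order $n$ a group with symbol $n|\ell+\cdots$, where $\ell\mid\gcd(n,12)$ and $\ell$ is omitted if it is $1$. One calls $w$ \emph{Fricke} if this group contains $\tau\mapsto-1/(n\ell\tau)$. We use the following consequences of \cite{CN,Bor92}.
\begin{enumerate}
\item[(M1)] The function $T_w$ is an eigenfunction of all $\sm a{b/\ell}{nc}d$ of determinant $1$ with $a,b,c,d\in\Z$. It is fixed by $\Gamma_0(n\ell)$ and by those Atkin--Lehner involutions of $\Gamma_0(n\ell)$ which lie in the group of $w$. The eigenvalue of $\sm10n1$ is $e(1/\ell)$ if $w$ is Fricke and $e(-1/\ell)$ otherwise.
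\item[(M2)] If $w$ is Fricke, then $\pp(T_w\circ S)=q^{-\pi(w)}$ with $\pi(w):=1/(n\ell)$. Otherwise $\pp(T_w\circ S)=0$, and we put $\pi(w):=0$.
\item[(M3)] If a power of $w$ lies in the Monster class $3C$, then $3\mid\ell$. If moreover $n=6$, then $w$ is not Fricke.
\end{enumerate}

For commuting $g,h\in\bbM$ and $v\in\Vn$, let $Z_{g,h}(v,\tau)$ be the trace of $o(v)\,h\,q^{L(0)-1}$ on the irreducible $g$-twisted module $\Vn(g)$. Here $o(v)$ is the zero mode of $v$, and a lift of $h$ has been chosen. Dong, Li and Mason \cite{DLM} proved that, with a suitable labelling of the twisted modules,
\begin{equation}\label{DLM}
Z_{g,h}(v,\gamma\tau)=\sigma\,(c\tau+d)^kZ_{(g,h)\gamma}(v,\tau),\qquad (g,h)\gamma:=(g^ah^c,g^bh^d),
\end{equation}
for $v$ of weight $k$ in Zhu's grading $L[0]$. The constant $\sigma=\sigma(g,h,\gamma)\neq0$ does not depend on $v$. One has $\sigma(1,g,S)=1$ by \cite[Section 5]{EMS}, and the resulting action of $\SLZ$ is trivial on a congruence subgroup by \cite{DR}. In particular $T_g\circ S$ is the graded dimension of $\Vn(g)$, whose weights therefore lie in $|g|^{-2}\Z$.

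\subsection{The subalgebra $U$}\label{secU}
The factor $S_3$ of $S_3\times Th\le\bbM$ is generated by two involutions $\iota_1,\iota_2$ of Monster class $2A$, and $z:=\iota_1\iota_2$ has Monster class $3C$ \cite{ATLAS}. Each $\iota_j$ is the Miyamoto involution of a unique conformal vector of central charge $\frac12$ \cite{Miy}. Let $U$ be the subalgebra generated by these two vectors. It is fixed pointwise by $Th$.

Let $K_{j,m}$, for $0\le j\le9$ and $m\in\Z/18\Z$ with $m\equiv j\pmod2$, be the irreducible modules of the parafermion algebra of $\widehat{\mathfrak{sl}}_2$ at level $9$. The following is known \cite{LYY,LM}, see also \cite[Section 3.2.9]{BHLLR}. The algebra $U$ is rational and $C_2$-cofinite of central charge $\frac{16}{11}$. Its irreducible modules are
\[U_r=K_{r-1,0}\oplus K_{r-1,6}\oplus K_{r-1,-6}\qquad(r=1,3,5,7,9),\]
with $U_1=U$. These decompositions are compatible $\Z/3\Z$-gradings, and (after interchanging $\iota_1,\iota_2$ if necessary) $z$ acts on the summands of $U$ by $1,\omega,\bar\omega$. From now on, $r$ and $s$ run through $\{1,3,5,7,9\}$.

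The characters $k_{j,m}$ of the $K_{j,m}$ are $\eta$ times the string functions of Kac and Peterson \cite{KP}. They satisfy $k_{j,m}=k_{j,-m}=k_{9-j,m+9}$ and
\begin{align}
k_{j,m}(\tau)&\in q^{\frac{j(j+2)}{44}-\frac{m^2}{36}-\frac2{33}}\,\Z(\!(q)\!),\label{kexp}\\
k_{j,m}(-1/\tau)&=\frac1{\sqrt{99}}\sum_{j',m'}\sin\left(\frac{\pi(j+1)(j'+1)}{11}\right)e\left(\frac{mm'}{18}\right)k_{j',m'}(\tau).\label{kS}
\end{align}
For $|m|\le j$, the power of $q$ in \eqref{kexp} is the leading term of $k_{j,m}$.

We also need the restriction of the weight $2$ space of $\Vn$ to $S_3\times Th$. By the character tables and class fusion \cite{ATLAS,CTbl}, it is
\begin{equation}\label{griess}
\mathbf 1\otimes(2\chi_1+\chi_3+\chi_7)+\mathrm{sgn}\otimes\chi_6+\mathbf 2\otimes(\chi_1+\chi_2+\chi_3+\chi_8).
\end{equation}
Thus the classes $3A,3B,3C$ of $Th$ have traces $783,54,54$, and lie in the Monster classes $3A,3B,3B$. Of these only the first is Fricke. For every $x\in Th$ of order $3$, the element $xz$ has trace $0$, so it lies in the Monster class $3C$. Together with the power maps, \eqref{griess} also gives the symbols in Tables \ref{tab1} and \ref{tab2}. Unless stated otherwise, class names refer to $Th$.

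\subsection{The McKay--Thompson series of Harvey and Rayhaun}
By \cite{HR,GM}, the function $\calF_{[g]}=2q^{-3}+\chi_2(g)+O(q^4)$ is a weakly holomorphic form in the plus space on $\Gamma_0(4|g|)$. Its character is $e(-v_gcd/(|g|h_g))$, with $v_g,h_g$ as in Tables \ref{tab1} and \ref{tab2}.\footnote{This includes $12AB$. The two multipliers which \cite{GM} distinguishes in that case have quotient $e(cd/48)$, which is trivial on $\Gamma_0(48)$.} Its only poles are at $\infty$ and, for odd $|g|$, at $\frac1{2|g|}$.

Define $\Phi_g$ by $\breve\Phi_g=\calF_{[g]}$. Let $\psi_g$ be its character on $\Gamma_0(|g|)$, extended by zero to $\SLZ$. The components of $\Phi_g$ are combinations of the functions $\calF_{[g]}(\frac{\tau+j}4)$, so
\begin{equation}\label{ppHR}
\pp(\Phi_g|\gamma)=2\psi_g(\gamma)q^{-3/4}\bp\qquad(\gamma\in\SLZ).
\end{equation}

Whenever $9\nmid|g|$, we write $g=xy$, where $x$ is the $3$-part of $g$ and $y$ has order $N$ prime to $3$. We let $\ell\in\{1,2,4\}$ be the number in the symbol of $y$. The tables show that
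\begin{equation}\label{psi}
\psi_g=\psi_x\psi_y,\qquad \psi_x(\gamma)=e\left(-\frac{\kappa_xcd}9\right),\qquad\psi_y(\gamma)=e\left(-\frac{cd}{N\ell}\right),
\end{equation}
where the last two formulas hold on $\Gamma_0(|x|)$ and $\Gamma_0(N)$ respectively. By (M1), $\psi_y$ is also the character of $T_y$ on $\Gamma_0(N)$.

\begin{lemma}\label{lemTheta}
Let $F$ have character $\psi_y$ on $\Gamma_0(N)$ and be holomorphic, also at the cusps. If $\breve F=O(q^4)$, then $F=0$.
\end{lemma}
\begin{proof}
The form $\breve F$ is a combination of the $\vartheta(k^2\tau)$ with $k^2\mid N\ell$. So it vanishes unless $N=8$, in which case it is a multiple of
\[2\vartheta(4\tau)-2\vartheta(16\tau)=\vartheta(4\tau)-\eta(4\tau)^2/\eta(8\tau).\]
The two terms on the right are linearly independent eigenfunctions of $\Gamma_0(32)$, and the first has trivial character. Since $\psi_y\ne1$ for $N=8$, the multiple is zero.
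\end{proof}

\section{Modularity of the trace functions}\label{secMod}
Let $\mu^{g,h}_r(\tau)$ be the graded trace of $h$ on $X_r(g)$, with conformal weights lowered by $\frac{31}{33}$. Let $\Theta_r=(\Theta_{r,0},\Theta_{r,1})^t$, where
\[\Theta_{r,\eps}(\tau):=\sum_{n\equiv\eps\ (2),\ n\equiv 6r\ (11)}\left(\frac n3\right)q^{n^2/132}.\]
By \eqref{defW}, the trace functions of $W^\natural$ are
\begin{equation}\label{F}
F_{g,h}=\sum_r\mu_r^{g,h}\,\Theta_r.
\end{equation}
All these series converge absolutely on $\HH$, by comparison with the graded dimension of $\Vn(g)$. We also put
\begin{gather*}
u_r:=k_{r-1,0}+2k_{r-1,6},\qquad u_r^z:=k_{r-1,0}-k_{r-1,6},\\
\tilde u_r:=k_{r-1,2}+k_{r-1,-4}+k_{r-1,8},\qquad \mathsf S_{rs}:=\frac2{\sqrt{11}}\sin\left(\frac{\pi rs}{11}\right).
\end{gather*}

\begin{lemma}\label{lemU}
We have $u(-1/\tau)=\mathsf Su(\tau)$ and $u^z(-1/\tau)=\mathsf S\tilde u(\tau)$. For $g\in Th$ we have $T_{gz}=\sum_ru^z_r\mu_r^{1,g}$.
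\end{lemma}
\begin{proof}
Apply \eqref{kS} to $\sum_{a\,(3)}\omega^{a\nu}k_{r-1,6a}$ for $\nu=0,1$. The sum over $a$ contributes a factor $3$ and selects $m'\equiv-\nu\pmod3$. Since $r$ is odd, the terms $(j',m')$ and $(9-j',m'+9)$ agree. We may therefore keep only even $j'$, at the cost of a factor $2$. This gives the two transformation laws.

The Miyamoto involutions are defined by the action of vectors of $U$, so $z$ acts on $U_r\otimes X_r(1)$ as $z_r\otimes1$. Suppose that $X_r(1)\neq0$. By Schur's lemma, $z_r$ is the grading operator $(1,\omega,\bar\omega)$ times a scalar $\zeta$, and $\zeta^3=1$. Its graded trace $\zeta u^z_r$ has real coefficients, because $\iota_1$ conjugates $z_r$ to its inverse. Hence $\zeta u_r^z=u_r^z$.
\end{proof}

For $v\in U$ let $Z_r(v,\tau)$ be the graded trace of $o(v)$ on $U_r$. By Zhu's theorem \cite{Zhu}, there is a representation $\rho$ of $\SLZ$ with $Z(v,\gamma\tau)=(c\tau+d)^k\rho(\gamma)Z(v,\tau)$ whenever $v$ has $L[0]$-weight $k$. The exponents of $u_r=Z_r(\mathbf 1,\cdot)$ lie in $\frac{3r^2-11}{132}+\Z$. These five classes are distinct, so the $u_r$ are linearly independent, and
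\[\rho(S)=\mathsf S,\qquad\rho(T)=\operatorname{diag}\left(e\left(\tfrac{3r^2-11}{132}\right)\right),\qquad\rho(-1)=1.\]

\begin{lemma}\label{lemMu}
With $\sigma$ as in \eqref{DLM}, we have $\rho(\gamma)^t\mu^{g,h}(\gamma\tau)=\sigma\,\mu^{(g,h)\gamma}(\tau)$.
\end{lemma}
\begin{proof}
For $v\in U$ we have $Z_{g,h}(v,\tau)=\sum_rZ_r(v,\tau)\mu_r^{g,h}(\tau)$, and the $L[0]$-gradings of $U$ and $\Vn$ agree on $U$. By \eqref{DLM}, the difference $\delta$ of the two sides of the claim satisfies $\sum_rZ_r(v,\tau)\delta_r(\tau)=0$ for homogeneous $v$, and hence for all $v\in U$. The Zhu algebra of $U$ is the sum of the endomorphism algebras of the lowest weight spaces of the $U_r$. So there are $v_s\in U$ with $Z_r(v_s,\tau)=q^{e_r}(\delta_{rs}+O(q))$, where $e_r$ is the leading exponent of $u_r$. The matrix $(Z_r(v_s,\tau))$ has non-zero determinant, whence $\delta=0$.
\end{proof}

\begin{lemma}\label{lemThetaS}
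We have $\Theta_r(\gamma\tau)=J(\gamma,\tau)\sum_s\rho(\gamma)_{rs}\Theta_s(\tau)$ for all $\gamma\in\SLZ$.
\end{lemma}
\begin{proof}
It suffices to treat $T$ and $S$. For $T$ we need $n^2\equiv3r^2-11+33\eps\pmod{132}$, which is clear modulo $3$, $4$ and $11$.

For $S$, put $\vartheta_n:=\sum_{m\equiv n\,(66)}q^{m^2/132}$. Then
\[\vartheta_n(-1/\tau)=\sqrt{\frac{-i\tau}{66}}\sum_{n'\,(66)}e\left(\frac{nn'}{2}\right)e\left(\frac{nn'}{3}\right)e\left(\frac{2nn'}{11}\right)\vartheta_{n'}(\tau),\]
since $\frac1{66}\equiv\frac12+\frac13+\frac2{11}\pmod 1$. Summing against $\left(\frac n3\right)$ over $n$ modulo $3$ produces the Gauss sum $i\sqrt3\left(\frac{n'}3\right)$. Now combine $n'$ with $-n'$. The terms with $11\mid n'$ cancel, and the classes $6s$ represent the non-zero classes modulo $11$ up to sign. We obtain
\[\Theta_{r,\eps}(-1/\tau)=-\sqrt{\frac{-i\tau}{2}}\sum_{\eps',s}(-1)^{\eps\eps'}\frac{2}{\sqrt{11}}\sin\left(\frac{144\pi rs}{11}\right)\Theta_{s,\eps'}(\tau).\]
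As $144=13\cdot11+1$ and $rs$ is odd, the sine equals $-\sin(\pi rs/11)$.
\end{proof}

\begin{proposition}\label{propMod}
With $\sigma$ as in \eqref{DLM}, we have
\begin{equation}\label{cov}
F_{g,h}|\gamma=\sigma F_{(g,h)\gamma},
\end{equation}
and $W^\natural$ satisfies Definition \ref{defGM}. On $\Gamma_0(|g|)$, the form $F_{1,g}$ transforms with the same character as $T_g$.
\end{proposition}
\begin{proof}
Equation \eqref{cov} follows from \eqref{F} and Lemmas \ref{lemMu} and \ref{lemThetaS}. Together with $\sigma(1,g,S)=1$ it gives condition (2). Condition (1) holds because conjugation by $Th$ permutes the twisted modules and fixes $U$.

By \eqref{cov} and \cite{DR}, $F_{g,h}$ is fixed by a congruence subgroup. Modulo $\Z$, every degree in $W^\natural_\eps(g')$ is $\frac\eps4$ plus a weight of $\Vn(g')$. So every $F_{g,h}|\gamma$ is fixed by $T^{n^2}$, where $n$ is the exponent of $\langle g,h\rangle$. A congruence subgroup containing $-1$ and all conjugates of $T^{n^2}$ contains $\Gamma(n^2)$ \cite{Woh}. This is condition (3).

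For $\gamma\in\Gamma_0(|g|)$ we have $F_{1,g}|\gamma=\sigma F_{1,g^d}$ and $T_g\circ\gamma=\sigma T_{g^d}=\sigma T_g$. Taking $\gamma=-1$ shows that $F_{1,g^{-1}}=F_{1,g}$. By the character table, $g^d$ is conjugate in $Th$ to $g$ or $g^{-1}$, and the last claim follows.
\end{proof}

\section{Bounding the poles}\label{secPoles}
Lemmas \ref{lemU} and \ref{lemMu} yield the two identities
\begin{equation}\label{two}
T_g(-1/\tau)=\sum_ru_r(\tau)\mu^{g,1}_r(\tau),\qquad T_{gz}(-1/\tau)=\sum_r\tilde u_r(\tau)\mu_r^{g,1}(\tau).
\end{equation}
All series on the right have non-negative integer coefficients, so nothing cancels. The following table lists the leading term of $\Theta_r$, and one term of $u_r$ and $\tilde u_r$ supplied by \eqref{kexp}.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
r&1&3&5&7&9\\\hline
n&-5&-4&8&-2&-1\\
\Theta_r&q^{25/132}&-q^{4/33}&-q^{16/33}&q^{1/33}&-q^{1/132}\\
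u_r&q^{-2/33}&q^{4/33}&q^{16/33}&2q^{1/33}&2q^{25/33}\\
\tilde u_r&&q^{1/99}&q^{4/99}&&q^{-2/99}
\end{array}\]
The entries in the last row come from $k_{2,2}$, $k_{4,-4}$ and $k_{8,8}$.

\begin{proposition}\label{propPoles}
Let $g\ne1$. All degrees in $W^\natural(g)$ are at least $-\frac1{12}$, and they are non-negative unless $|g|\in\{3,9,18,27\}$. If $|g|=3$, then the negatively graded part lies in degree $-\frac1{12}$ of $W^\natural_1(g)$, and it consists of at most the following.
\begin{itemize}
\item An even line from $X_1(g)$, which accounts for the pole of $T_g\circ S$ in \eqref{two}. This requires $g\in3A$.
\item An odd line from $X_9(g)$, which accounts for the pole of $T_{gz}\circ S$ in \eqref{two}.
\end{itemize}
\end{proposition}
\begin{proof}
By (M2), \eqref{two} and the table, the degrees coming from $r=1,3,5,9$ are at least
\[\tfrac14-\pi(g),\qquad\tfrac19-\pi(gz),\qquad\tfrac49-\pi(gz),\qquad\tfrac1{36}-\pi(gz),\]
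respectively. A negative degree coming from $r=7$ would give $T_g\circ S$ a polar term with coefficient at least $2$, contrary to (M2).

The classes $2A$, $3B$ and $3C$ are not Fricke in $\bbM$. Hence $\pi(g)\le\frac14$, except that $\pi(g)=\frac13$ for $g\in3A$.

If $9\mid|g|$, then $\pi(gz)\le1/|g|$ and $|g|\in\{9,18,27,36\}$. If $9\nmid|g|$, then the $3$-part of $gz$ lies in the Monster class $3C$. By (M3), $\pi(gz)$ then equals $\frac19$ if $|g|=3$, vanishes if $|gz|=6$, and is at most $\frac1{36}$ if $|gz|\ge12$. This proves the bounds. The description for $|g|=3$ follows because each left-hand side in \eqref{two} has at most one polar term, with coefficient $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
It remains to examine the untwisted sector. Apart from the vacuum, all vectors of $\Vn$ have weight at least $2$. Hence $\mu_1^{1,h}=q^{-31/33}(1+O(q^2))$, and $u_r\mu_r^{1,1}=O(q)$ for $r\ne1$. The second term of $\Theta_1$ has $n=-16$. So the table gives
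\[\breve F_{1,h}=q^{-3}-\chi(h)q+O(q^4),\]
where $\chi$ is the character of a graded piece of $X_9(1)$.

Let $y$ have order $1$ or $5$. By Propositions \ref{propMod} and \ref{propPoles} and by \eqref{ppHR}, the form $2\breve F_{1,y}+\chi_2(y)\vartheta-\calF_{[y]}$ lies in $M_{\frac12}(20)=\C\vartheta$. Its constant term is zero, so it vanishes. Thus $\breve F_{1,1}=f_3$, $\chi(1)=248$, and $\chi(y)=-2$ for $|y|=5$. The only non-trivial representation of $Th$ of dimension $248$ has character $\chi_2$, so $\chi=\chi_2$.
\end{proof}

\section{Identifying the McKay--Thompson series}\label{secId}

\subsection{Forms of level $3$}\label{secThree}
Let $\alpha(\tau):=\sum_{m,n\in\Z}q^{m^2+mn+n^2}$ and
\[t:=\frac{\eta(\tau)^{12}}{\eta(3\tau)^{12}}=q^{-1}-12+O(q),\qquad \beta:=\frac{\alpha(\tau)\eta(\tau)^3}{\eta(3\tau)^9}=q^{-1}+3+O(q).\]
These have weights $0$ and $-2$ on $\Gamma_0(3)$. Put $Q:=q^{1/3}$. From $\alpha(-1/\tau)=\frac{-i\tau}{\sqrt3}\alpha(\frac\tau3)$ and the transformation law of $\eta$ we get
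\[t(-1/\tau)=729Q+O(Q^2),\qquad\tau^2\beta(-1/\tau)=-81\left(1+15Q+O(Q^2)\right).\]
The Serre derivative
\[\theta':=\left(q\tfrac d{dq}-\tfrac1{24}E_2\right)\theta=\left(-\tfrac1{24}+\tfrac{35}{12}q+\cdots,\ \tfrac5{12}q^{1/4}+2q^{5/4}+\cdots\right)^t\]
satisfies $\theta'|\gamma=(c\tau+d)^2\theta'$. So $\Gamma_0(3)$ fixes
\[R:=\tfrac1{12}(t-81)\theta+2\beta\theta'\qquad\text{and}\qquad P:=t^{-1}\left(\tfrac{243}4\theta-18\beta\theta'\right).\]
Multiplying out, we find
\begin{equation}\label{RP}
\begin{aligned}
\breve R&=q^{-3}-2-9q+O(q^4),& R|S&=\left(O(Q),\,-81q^{1/4}(1+11Q+O(Q^2))\right)^t,\\
\breve P&=\tfrac34-\tfrac{15}2q+O(q^4),&\pp(P|S)&=q^{-1/12}\bp.
\end{aligned}
\end{equation}

\begin{lemma}\label{lemKappa}
The negatively graded part of $W^\natural(x)$ is an even line for $x\in3A$, zero for $x\in3B$, and an odd line for $x\in3C$.
\end{lemma}
\begin{proof}
Let $\kappa$ be its superdimension. The form $F_{1,x}-R-\kappa P$ is fixed by $\Gamma_0(3)$ and has no poles, so it is a multiple of $\theta$. The coefficient of $q$ minus twice the constant term vanishes for $\vartheta$. Applying this functional gives $-\chi_2(x)=-5-9\kappa$. Since $\chi_2(x)=14,5,-4$ in the three cases, $\kappa=\kappa_x$. Now use Proposition \ref{propPoles}.
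\end{proof}

\subsection{Principal parts}
Let $g=xy$, $N$ and $\ell$ be as in \eqref{psi}, and put $m:=N\ell$.

\begin{proposition}\label{propPP}
For all $\gamma\in\SLZ$ we have $\pp(F_{1,g}|\gamma)=\psi_y(\gamma)\pp(F_{1,x}|\gamma)$.
\end{proposition}
\begin{proof}
We have $F_{1,g}|\gamma=\sigma F_{g^c,g^d}$. If $N\nmid c$, then both sides of the claim vanish by Proposition \ref{propPoles}. So let $\gamma\in\Gamma_0(N)$, and note that $g^c=x^c$. If $x=1$ or $x\in3B$, then by Lemma \ref{lemKappa} only $\gamma\in\Gamma_0(|g|)$ matters. There the claim follows from Proposition \ref{propMod}, (M1) and the tables.

Put $w:=x$ if $x\in3A$ and $w:=xz$ if $x\in3C$. In both cases the negatively graded part of $W^\natural(x^c)$ is a line. Let $\lambda$ be the eigenvalue of $g^d$ on it. Then $\pp(F_{1,g}|\gamma)$ is $\sigma\lambda$ times a non-zero term which depends only on $x$ and $\gamma$.

The same is true of $\pp(T_{wy}\circ\gamma)$. For $x\in3A$ this follows from \eqref{DLM} and Proposition \ref{propPoles}. For $x\in3C$, Lemmas \ref{lemU} and \ref{lemMu} give
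\[T_{gz}\circ\gamma=\sigma\sum_r\left(\rho(\gamma)^{-1}u^z\circ\gamma\right)_r\mu_r^{x^c,g^d}.\]
Under the action $f\mapsto\rho(\gamma)^{-1}f\circ\gamma$, the vector $u^z$ is fixed by $T$, and $\tilde u$ is an eigenvector of $T^3$ by \eqref{kexp}. Hence $u^z$ is an eigenvector of $\Gamma_0(3)=\langle-1,T,ST^3S^{-1}\rangle$. So, up to roots of unity, the coefficients of $\rho(\gamma)^{-1}u^z\circ\gamma$ are those of $u^z$ if $3\mid c$ and those of $\tilde u$ otherwise. By \eqref{two} and Proposition \ref{propPoles}, exactly our line contributes to the principal part.

It therefore suffices to prove that
\begin{equation}\label{wt0}
\pp(T_{wy}\circ\gamma)=\psi_y(\gamma)\pp(T_w\circ\gamma)\qquad(\gamma\in\Gamma_0(N)).
\end{equation}
By (M1) and Table \ref{tab2}, the group $\Gamma_0(9N)$ fixes $T_w$ and acts on $T_{wy}$ through $\psi_y$. Since $\Gamma_0(N)=\Gamma_0(9N)\Gamma_0(m)$, we need only show that $T_{wy}-T_w$ is bounded at all cusps whose denominator is divisible by $m$. It is bounded at $\infty$, so it is enough to see that it is an eigenfunction of a group which is transitive on these cusps.

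For $x\in3A$, both functions are fixed by $\Gamma_0(3m)$ and its Atkin--Lehner involution at $3$. For $x\in3C$, (M1) shows that $T_{wy}(\frac\tau3)$ and $T_w(\frac\tau3)$ transform under $\Gamma_0(m)$ by characters which factor through $\SL_2(\Z/3\Z)$. Both characters take the value $\bar\omega$ on $T$, so they agree. This proves \eqref{wt0}.
\end{proof}

In particular, $F_{1,g}$ has character $\psi_y$ on $\Gamma_0(|g|)$.

\subsection{Translation by $\frac13$}
Put $F^{(\nu)}(\tau):=F(\tau+\frac{4\nu}3)$ and $\calA F:=F^{(1)}+F^{(-1)}$. On scalar forms, $\calA$ sends $\breve F(\tau)$ to $\breve F(\tau+\frac13)+\breve F(\tau-\frac13)$. Given $\gamma\in\SLZ$, write $T^{4\nu/3}\gamma=\gamma'B$ with $\gamma'\in\SLZ$ and $B$ upper triangular. Then
\begin{equation}\label{transl}
F^{(\nu)}|\gamma=C\cdot(F|\gamma')\circ B,
\end{equation}
where $C=J(\gamma,\tau)^{-1}J(\gamma',B\tau)$ is a constant matrix which does not depend on $F$. The first column of $\gamma'$ is $\pm3^j(a+\frac{4\nu c}3,c)^t$ for some $j\in\Z$. Since $\ell\mid4$, and $a\equiv d\pmod\ell$ on $\Gamma_0(N)$, it follows that
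\begin{equation}\label{psiinv}
\psi_y(\gamma')=\psi_y(\gamma).
\end{equation}

One can find $C$ by taking $F=\theta$ and using $\theta^{(\nu)}(\tau)=\omega^\nu\theta(\tau)+(1-\omega^\nu)\theta(9\tau)$. For $\gamma\in\Gamma_0(9)$ we may choose $B=T^{4\nu/3}$, and then $\gamma'\in\Gamma_0(9)$ and $C=1$. By \eqref{psiinv}, $\calA$ therefore commutes with $\Gamma_0(9N)$ on forms fixed by $\Gamma_0(9m)$. For $\gamma=S$ we use $\theta(9\tau)|S=\frac13\theta(\frac\tau9)$ and find
\begin{equation}\label{translS}
\left(F^{(\pm1)}|S\right)(\tau)=\pm\frac i{\sqrt3}\left(F\big|\sm{\pm4}53{\pm4}\right)\left(\frac\tau9\mp\frac43\right).
\end{equation}

\begin{lemma}\label{lemTrace}
If $F$ is a weakly holomorphic form fixed by $\Gamma_0(3m)$, then the trace of $\calA F$ from $\Gamma_0(9m)$ to $\Gamma_0(3m)$ is zero.
\end{lemma}
\begin{proof}
Let $\gamma=\sm10m1$ and $\breve F=\sum c(D)q^D$. For $\nu=\pm1$ we have $\gamma'\in\Gamma_0(3m)$, and $B\tau-\frac\tau9$ is constant. So \eqref{transl} gives
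\[(\calA F)|\gamma=\sum_D c(D)\,\mathbf v_D\,q^{D/36}\]
with vectors $\mathbf v_D$ independent of $F$. If $F$ has level one, then $(\calA F)|\gamma=(\calA F)|ST^k$ for some $k$, and by \eqref{translS} this has no terms with $3\mid D$. Taking for $F$ the product of $\theta$ with a large power of the $j$-invariant shows that $\mathbf v_D=0$ for $3\mid D$.

The quotient $\Gamma_0(3m)/\Gamma_0(9m)$ is generated by $\gamma T^3\gamma^{-1}$. So the trace, slashed by $\gamma$, is $(\calA F)|\gamma|(1+T^3+T^6)$. Being fixed by $T^3$, it contains only terms with $3\mid D$. Hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The last assertion is Lemma \ref{lemKappa}. Put $\kappa=\kappa_x$ and $G=F_{1,g}+\frac12\chi_2(g)\theta$. Let $\Delta:=2G-\Phi_g$ if $\kappa=0$, and $\Delta:=\calA G-\Phi_g$ otherwise. We must show that $\Delta=0$. By Theorem \ref{thmA} we have $\breve\Delta=O(q^4)$.

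We first show that $\Delta$ has no poles. By Proposition \ref{propPP} and by \eqref{ppHR}, \eqref{psi}, \eqref{transl} and \eqref{psiinv}, the principal part of $\Delta|\gamma$ is $\psi_y(\gamma)$ times the corresponding principal part for $x$. So we may assume for this step that $g=x$. For $\kappa=0$ the claim is then clear from Lemma \ref{lemKappa}.

Let $\kappa=\pm1$. Then $\Delta$ is fixed by $\Gamma_0(9)$, whose cusps other than $\infty$ are $0$ and $\pm\frac43$. Write $\pp(F^{(\nu)}|S)=p_\nu(F)q^{-1/12}\bp$, where $\nu$ matters only modulo $3$. Lemma \ref{lemKappa} and \eqref{translS} give
\[p_0(F_{1,x})=\kappa,\qquad p_{\pm1}(F_{1,x})=\pm\frac i{\sqrt3}.\]
Hence $p_0(\calA G)=0$ and $p_{\pm1}(\calA G)=\kappa\mp\frac i{\sqrt3}$. On the other hand, \eqref{ppHR}, \eqref{psi} and \eqref{translS} give
\[p_0(\Phi_x)=0,\qquad p_{\pm1}(\Phi_x)=\pm\frac{2i}{\sqrt3}\,\omega^{\mp\kappa}=\kappa\mp\frac i{\sqrt3}.\]
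So the poles cancel.

We return to general $g$. Now $\breve\Delta\in M_{\frac12}(36m)$, and $\Delta$ has character $\psi_y$ on $\Gamma_0(9N)$. For $3\nmid k$, the operator $\calA$ sends $\vartheta(k^2\tau)$ to $3\vartheta(9k^2\tau)-\vartheta(k^2\tau)$. By Serre--Stark we can therefore write $\Delta=\Delta_1+\calA\Delta_2$ with $\breve\Delta_1,\breve\Delta_2\in M_{\frac12}(4m)$.

Take the trace to $\Gamma_0(3m)$ and use Lemma \ref{lemTrace}. If $\kappa=0$, then $\Delta$ is fixed by this group, so $\Delta=\Delta_1$. If $\kappa\neq0$, then $\calA G$ and $\Phi_g$ both have trace zero, so $\Delta=\calA\Delta_2$. The operator $\calA$ multiplies each coefficient by $2$ or $-1$, and it commutes with $\Gamma_0(9N)$. Thus in either case the remaining $\Delta_j$ has character $\psi_y$ on $\Gamma_0(9N)\Gamma_0(m)=\Gamma_0(N)$ and satisfies $\breve\Delta_j=O(q^4)$. It vanishes by Lemma \ref{lemTheta}.
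\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In the cyclic case, $(g,h)$ lies in the $\SLZ$-orbit of $(1,y)$, and Theorem \ref{thmB} applies. Otherwise no pair in the orbit has first entry $1$. By Theorem \ref{thmA}, $F_{g,h}$ is then holomorphic at all cusps of a congruence subgroup, and the Serre--Stark theorem applies.
\end{proof}

\section{Sharpness of the bound}\label{secSharp}
In this section $F_{g,h}$ denotes the trace functions of an arbitrary $W$ as in Theorem \ref{thmC}.

\begin{proof}[Proof of Theorem \ref{thmC}]
A form $F$ fixed by $\Gamma(9)$ has exponents $D/36$, with $D\equiv\eps\pmod4$ in the component $F_\eps$. So any negative exponent is at most $-\frac1{12}$. If $F$ has no poles at the cusps, then $F_0(36\tau)+F_1(36\tau)$ is a holomorphic form of weight $\frac12$ on $\Gamma_1(324)$. By Serre--Stark, only squares and three times squares then occur as $D$. In particular, $F$ has no terms with $D\in\{5,13,21\}$.

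Suppose that the conclusion of the theorem fails. Then $\pp(F_{x,h})=0$ whenever $|x|=3$ and $h^3=1$. Fix $g\in3A$. The factor $G_2(3)$ of $C(g)$ has a subgroup $H\cong3^{1+2}_+\times3^2$ of order $243$ and exponent $3$ \cite{ATLAS}. For $1\ne h\in H$ the group $\langle g,h\rangle$ is not cyclic, so $F_{g,h}$ has no poles. Thus for $D\in\{5,13,21\}$, the virtual character of $H$ in degree $D/36$ of $W(g)$ vanishes away from the identity. It is then an integer multiple of the regular character, and so
\begin{equation}\label{div}
\text{the coefficients of $q^{5/36}$, $q^{13/36}$ and $q^{21/36}$ in $F_{g,1}$ are divisible by $243$.}
\end{equation}

We now compute one of these coefficients. Since $g$ is conjugate to $g^{-1}$, the group $\Gamma_0(3)$ acts on $F_{1,g}$ by a character. It is trivial on $\pm T$ and on $\sm1091$, which leaves three possibilities. The function $\xi:=\alpha(\tau)\eta(3\tau)/\eta(\tau)^3=1+O(q)$ has weight $0$ and transforms by a character of $\Gamma_0(3)$, and
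\[\xi(-1/\tau)=\tfrac13q^{-1/9}\left(1+5Q+O(Q^2)\right).\]
So the three possibilities are the characters of $\xi^jR$ for $j=0,1,2$. By \eqref{RP}, the forms $(\xi^jR)|S$ have no principal part, and their second components are
\[-81q^{9/36}-891q^{21/36}+\cdots,\qquad-27q^{5/36}+\cdots,\qquad-9q^{1/36}-189q^{13/36}+\cdots.\]
For the appropriate $j$, the form $F_{g,1}-k(\xi^jR)|S=(F_{1,g}-k\xi^jR)|S$ is fixed by $\Gamma(9)$ and has no poles. It therefore has no terms with $D\in\{5,13,21\}$. By \eqref{div}, $243$ divides one of $891k$, $27k$ and $189k$. This is impossible, as $3\nmid k$.
\end{proof}

\appendix
\section{Tables}
The symbols are those of \cite{CN}, and the pairs $(v_g,h_g)$ are those of \cite{HR,GM}.

\begin{table}[htp]
\small
\begin{tabular}{c|cccccccc}
\hline
$y$&1A&2A&4A&4B&5A&7A&8A&8B\\
trace in \eqref{griess}&196884&276&276&$-12$&9&51&12&0\\
symbol&$1$&$2-$&$4+$&$4|2-$&$5-$&$7+$&$8|2+$&$8|4-$\\
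$v,h$&0,1&0,1&0,1&7,8&0,1&0,1&7,8&13,16\\
\hline
$y$&10A&13A&14A&19A&20A&28A&31AB&\\
trace in \eqref{griess}&21&12&3&6&3&3&3&\\
symbol&$10+10$&$13+$&$14+7$&$19+$&$20|2+10$&$28+$&$31+$&\\
$v,h$&0,1&0,1&0,1&0,1&7,8&0,1&0,1&\\
\hline
\end{tabular}
\medskip
\caption{Classes of order prime to $3$.}\label{tab1}
\end{table}

\begin{table}[htp]
\small
\begin{tabular}{ccccc|ccccc}
\hline
$g$&$x$&$y$&symbol&$v,h$&$g$&$x$&$y$&symbol&$v,h$\\
\hline
3A&3A&1A&$3+$&1,3&3C&3C&1A&$3|3$&2,3\\
6B&3A&2A&$6+3$&2,3&6A&3C&2A&$6|3-$&5,6\\
12AB&3A&4A&$12+$&7,12&12D&3C&4B&$12|6-$&19,24\\
21A&3A&7A&$21+$&1,3&15AB&3C&5A&$15|3-$&1,3\\
24AB&3A&8A&$24|2+$&19,24&24CD&3C&8B&$24|12-$&37,48\\
39AB&3A&13A&$39+$&1,3&30AB&3C&10A&$30|3+10$&2,3\\
3B&3B&1A&$3-$&0,1&&&&&\\
6C&3B&2A&$6-$&0,1&&&&&\\
12C&3B&4A&$12+4$&0,1&&&&&\\
\hline
\end{tabular}
\medskip
\caption{Classes $g=xy$ with $|x|=3$. The symbol is that of $g$ in the left half and that of $gz$ in the right half.}\label{tab2}
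\end{table}

\clearpage
\end{document}
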